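# Stable traveling spike autosolitons in the Gray-Scott model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gray-Scott model has fast traveling spike autosolitons for every ratio $D\ge0$ of the diffusion coefficients, and that they are nonlinearly stable in one dimension. The result extends up to the threshold at which the tail of the spike was predicted to become oscillatory. For $D\le1$ the planar autosoliton is also spectrally stable against all transverse perturbations. The main step is a proof that the steep front of cubic autocatalysis is spectrally stable in one dimension for all $D$. No numerical computation is used.

*Keywords:* Reaction-diffusion systems; Traveling pulses; Cubic autocatalysis; Stability

## 1. Introduction

An excitable medium with a stable uniform state can carry solitary waves whose shape and speed do not depend on how they were excited. When the activator nullcline is N-shaped, such a wave is built from scalar bistable fronts, and its stability rests on Sturm-Liouville theory. The Gray-Scott model is different. Both species vary sharply in the front of the wave, so the limiting stability problem is a non-self-adjoint system with no small parameter.

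Muratov and Osipov [1] (see also [2]) constructed the spike autosolitons (ASs) of this model by formal asymptotics. They found two types of traveling ASs, one with a weakly diffusing and one with a strongly diffusing inhibitor. Their spectral analysis concerns the static ASs, as does much of the later theory [3,4]. Their evidence for the stability of the traveling ASs is numerical and heuristic. Traveling pulses have since been constructed rigorously in certain singular limits [5,6]. As far as we know, the stability of the fast pulses has not been proved, and the published stability theorems for autocatalytic fronts need nearly equal diffusion coefficients [7,8].

In this paper we prove both existence and nonlinear stability for an arbitrary fixed ratio of the diffusion coefficients.

In Sec. 2 we introduce the model and state the result. In Sec. 3 we study the front, in Sec. 4 we construct the AS, and in Sec. 5 we prove its stability. Section 6 discusses related work and Sec. 7 concludes. The appendices contain the inequalities used in Sec. 3.

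## 2. The model

Measuring length and time on the scales of the activator $\theta$, we write the model of [1] as

$$\theta_t=\Delta\theta+A\theta^2\eta-\theta,\qquad \eta_t=D\Delta\eta+\alpha(1-\eta-\theta^2\eta).\tag{2.1}$$

In the notation of [1], $D=\alpha/\epsilon^2$, and the two types of traveling ASs correspond to $D\lesssim1$ and $D\gg1$. Put $v=\alpha\theta/A$ and $u=\eta$, and take $\alpha^{1/2}/A$ and $\alpha/A^2$ as the new units of length and time. Then

$$v_t=\Delta v+uv^2-\delta v,\qquad u_t=D\Delta u-uv^2+F(1-u),\tag{2.2}$$

where $\delta=\alpha/A^2$, $F=a\delta^{3/2}$ and $a=\alpha^{1/2}A$.

The back of the spike will be governed by the Selkov system

$$\dot p=a-py^2,\qquad \dot y=y(py-1).\tag{2.3}$$

Call $a>0$ *admissible* if (2.3) has an orbit with $0<py<1$ along which $y$ decreases from $\infty$ to $0$, with $py\to0$ as $y\to0$. Let $a_*$ be the supremum of the admissible values. This is the threshold for an oscillatory tail, for which [1] reports the numerical value $0.90$. We prove in Sec. 4.4 that $a_*\ge4/(3\sqrt3)=0.769\ldots$

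**Theorem.** *Fix $D\ge0$ and $0<a_1<a_*$. There are constants $c_*=c_*(D)>0$ and $C=C(D,a_1)$ such that the following holds whenever*

$$C\alpha^{1/2}\le A\le a_1\alpha^{-1/2}.$$

1. *In one dimension, (2.1) has a traveling wave with $\theta>0$ and $0\le\eta\le1$ that tends exponentially to $(\theta,\eta)=(0,1)$ at both ends. As $\delta\to0$, its speed is $A\alpha^{-1/2}(c_*+O(\delta))$ and $\max\theta=A\alpha^{-1}(1+o(1))$.*
2. *Every solution that starts sufficiently close to this wave in $H^1(\mathbb R)$ converges exponentially in $H^1(\mathbb R)$ to a translate of it.*
3. *If $D\le1$, then for every transverse wave number $k\ne0$ the spectrum of the planar wave lies in $\operatorname{Re}\lambda<0$.*

Below, $o(1)$ refers to $\delta\to0$, uniformly in $0<a\le a_1$.

## 3. Supersharp front

### 3.1 Shape of the front

For $\delta=F=0$ we look for a front of speed $c_*$ that joins $(v,u)=(1,0)$ at $x=-\infty$ to $(0,1)$ at $x=+\infty$. In this section and the appendices we multiply $x$ by $c_*$ and divide the concentrations by $c_*$. With $M=1/c_*$, the front then satisfies

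$$V''+V'+UV^2=0,\qquad DU''+U'=UV^2,\tag{3.1}$$

and joins $(V,U)=(M,0)$ to $(0,M)$. Define

$$h=-\frac{V'}V,\quad g=\frac{U'}U,\quad f=1-h,\quad b=1-2h,\quad X=UV,\quad \rho=\frac{h'}{hf}.$$

For $D>0$ also put $d=1/D$ and $q=dV^2/g$. Equations (3.1) give

$$h'=X-hf,\qquad X=(1+\rho)hf,\qquad X'=(g-h)X,\qquad g'=g(q-d-g).\tag{3.2}$$

For $D=0$ the last equation is replaced by $g=V^2$.

**Lemma 1.** *For every $D\ge0$ there is a front along which $h$ increases from $0$ to $1$ and $g$ decreases from $\kappa>0$ to $0$, where $D\kappa^2+\kappa=M^2$. It has the following properties.*

- *(a) $\rho>1/2$ and $\kappa\ge1/2$.*
- *(b) $g'\ge-mgh$ and $\rho,g\le(1+m)/2$. Here $m=2$ for $D<1$, $m=4/3$ for $1\le D<2$, and $m=1$ for $D\ge2$.*
- *(c) If $D\ge2$, then $\kappa\ge\frac45$, $q\ge g-\frac23h$ and $qg\ge\frac{16}{25}f^3$.*

The proof is in Appendix A. We fix such a front, and this defines $c_*$.

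### 3.2 Equations for the fluctuations

Fix $0<\gamma\le\frac14\min(1,1/D,\kappa)$. Let $L^2_\gamma$ and $H^1_\gamma$ consist of the functions $w$ with $e^{\gamma x}w$ in $L^2$ and $H^1$, respectively. Write $L_D=D\partial^2+\partial$, and let

$$\operatorname{Re}\lambda_1\ge0,\qquad \operatorname{Re}\lambda_2\ge0,\qquad \lambda_2=\vartheta_0\lambda_1,\qquad|\vartheta_0|\le1.\tag{3.3}$$

**Proposition 2.** *Let $\varphi,\psi\in H^1_\gamma$ and $\varsigma\in\mathbb C$, and put $G=2UV\varphi+V^2\psi$. If*

$$(\lambda_1-L_1)\varphi-G=\varsigma V',\qquad(\lambda_2-L_D)\psi+G=\vartheta_0\varsigma U',\qquad\varphi(0)=0,\tag{3.4}$$

*then $\varphi=\psi=0$ and $\varsigma=0$.*

For $\vartheta_0=1$ this says that the translational eigenvalue $0$ is algebraically simple and is the only eigenvalue with $\operatorname{Re}\lambda\ge0$. The proof occupies the rest of this section.

Let $\mu$ be the root of $D\mu^2+\mu=\lambda_2$ with $\nu=\operatorname{Re}\mu\ge0$. Then $\lambda_2-L_D=(\mu-\partial)(D\partial+1+D\mu)$. Put $\vartheta=\vartheta_0/(1+D\mu)$, so that $\mu=\vartheta\lambda_1$ and $|\vartheta|\le1$. For $D>0$, the condition $\operatorname{Re}\lambda_2\ge0$ reads

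$$(\operatorname{Im}\mu)^2\le\nu(\nu+d).\tag{3.5}$$

We integrate the equations once by introducing

$$Y(x)=\int_x^\infty e^{\mu(x-x')}(\varphi-\vartheta\varsigma V)\,dx',\qquad I=-(D\partial+1+D\mu)\psi+D\vartheta\varsigma U'.$$

These functions satisfy

$$(\mu-\partial)I=G-\vartheta\varsigma UV^2,\qquad(\lambda_1-L_1)Y=I-\varsigma V.\tag{3.6}$$

The first relation follows from the second equations of (3.1) and (3.4). For the other one, apply $\mu-\partial$ to both sides and use the first equations. This operator is injective on $L^2_\gamma$.

Next we divide by the translational mode, writing

$$Y=Vz_1,\qquad \psi=-U'z_2,\qquad I=UV^2(z_1+s).$$

A translation has constant $z_1=z_2$ and $s=0$. To eliminate it we use $s$ together with

$$\sigma=\lambda_1z_1+\varsigma,\qquad N=z_1',\qquad r=g(z_1+s-z_2).$$

Note that $\varphi=V(\vartheta\sigma-N+hz_1)$. Substitution in (3.6) gives the first three of the equations

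$$\begin{aligned}\sigma'&=\lambda_1N,\\ N'&=\sigma-bN-Xs,\\ s'&=(\mu+2h)s+N-r-\vartheta\sigma,\\ r'&=-(\mu+d+2g)r+2gN+2g(\mu+h)s.\end{aligned}\tag{3.7}$$

For $D>0$ the definition of $I$ reads $z_2'+\mu z_2+\vartheta\varsigma=qr/g$. With (3.2) and the third equation, this gives the fourth. For $D=0$ the definition of $I$ gives $r=0$. In that case the fourth equation and all terms containing $r$ below are omitted.

### 3.3 Absence of dangerous modes

Let $H=h+\beta\nu$, where $\beta=2/3$ for $D<2$ and $\beta=1$ for $D\ge2$. Consider the flux

$$J=V^2e^x\left[2\operatorname{Re}(\sigma\bar N)-b|N|^2+XH|s|^2-\frac X{3g}|r|^2\right].$$

We will show that $J$ is nondecreasing and that it must be constant. Put

$$B=N-r,\qquad\Gamma=d+q+3h-1,$$

$$S=gh+\nu[\beta(1+g)+(2-3\beta)h]+2\beta(1-\beta)\nu^2.$$

The logarithmic derivatives of $V^2e^x$ and $XV^2e^x$ are $b$ and $1+g-3h$. By (3.2) and (3.7), the first two terms of $J$ contribute to $J'$ the amount

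$$V^2e^x\left[2(\operatorname{Re}\lambda_1+h')|N|^2+|\sigma|^2+|\sigma-bN-Xs|^2-X^2|s|^2\right].$$

The third and the fourth terms contribute, respectively,

$$XV^2e^x\left[(X+2H^2+S)|s|^2+2H\operatorname{Re}\bar s(B-\vartheta\sigma)\right],$$

$$XV^2e^x\left[\frac{2\nu+\Gamma}{3g}|r|^2+\frac23(|B|^2-|N|^2)-\frac43\operatorname{Re}\big((\mu+h)s\bar r\big)\right].$$

Hence $J'\ge XV^2e^x\Phi$, where

$$\begin{aligned}\Phi={}&\frac{|\sigma|^2+|\sigma-bN-Xs|^2}X+\Big(\frac{2\rho}{1+\rho}-\frac23\Big)|N|^2+\frac23|B|^2+2H\operatorname{Re}\bar s(B-\vartheta\sigma)\\&+(2H^2+S)|s|^2+\frac{2\nu+\Gamma}{3g}|r|^2-\frac43\operatorname{Re}\big((\mu+h)s\bar r\big).\end{aligned}\tag{3.8}$$

In Appendix B we prove that at every point

$$\Phi\ge0,\qquad\text{and }\Phi=0\text{ only if }N=0.\tag{3.9}$$

It remains to examine $J$ at the two ends. Recall that $\varphi$ and $\psi$, and hence $Y$ and $Y'$, are $O(e^{-\gamma x})$ on the whole line.

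As $x\to-\infty$ we have $(\lambda_2-L_D+V^2)\psi=O(e^{(\kappa-\gamma)x})$, and $V^2\to M^2$ exponentially. The limiting equation has one characteristic exponent with real part at least $\kappa$. For $D>0$ it has a second one with real part below $-1/D$, which the weight excludes. Thus $\psi,\psi'=O(e^{(\kappa-\gamma)x})$. It follows that $\sigma,N,s,r=O(e^{-\gamma x})$, and $J\to0$.

As $x\to+\infty$ we have $h\to1$, so $V$ and $X$ decay at the exponential rate $1$. Then $G$, and by (3.6) also $I$, decay at least at the rate $1+\gamma$. The exponents of $\lambda_1-L_1$ have real parts $\ge0$ and $\le-1$, so $Y$ and $Y'$ decay at least at the rate $1$. The first three terms of $J$ are bounded by a multiple of

$$e^x\left(V^2+|Y|^2+|Y'|^2+|I|^2/X\right)\to0,$$

and the fourth term is nonpositive.

Therefore $J\equiv0$, and (3.9) gives $N\equiv0$. By (3.7), $\sigma$ is constant and equals $Xs$, which tends to $0$ at $-\infty$. So $\sigma=s=r=0$, and $z_1=z_2$ is constant. Now $\varphi=-z_1V'$, and $\varphi(0)=0$ gives $z_1=0$. Hence $\psi=0$ and $\varsigma=0$, which proves Proposition 2.

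## 4. Traveling spike autosolitons

We return to the units of (2.2) and rescale $U$, $V$, $\kappa$ and $\gamma$ accordingly. Thus $L_D=D\partial^2+c_*\partial$, $U=O(e^{\kappa x})$ at $-\infty$, and $\gamma\le\frac14\min(c_*,c_*/D,\kappa)$.

### 4.1 A uniform linear estimate

Far behind the front, $v^2$ differs from $V^2$ by a quantity of order 1. The next lemma shows that this is harmless if $uv$ is small there. Define

$$\mathcal M(\varphi,\psi,\varsigma)=\begin{pmatrix}(\lambda_1-L_1)\varphi-P_1\varphi-Q_1\psi-\varsigma W_1\\(\lambda_2-L_D)\psi+P_2\varphi+Q_2\psi-\vartheta_0\varsigma W_2\\\varphi(0)\end{pmatrix}.$$

**Lemma 3.** *Take a sequence of such operators with bounded parameters satisfying (3.3). Suppose that*

- *$P_i\to2UV$ uniformly;*
- *$Q_i\ge0$ are uniformly bounded and $Q_i\to V^2$ locally uniformly;*
- *$(W_1,W_2)\to(V',U')$ in $L^2_\gamma$.*

*Then the operators are eventually invertible. Their inverses are uniformly bounded from $(L^2_\gamma)^2\times\mathbb C$ to $(H^1_\gamma)^2\times\mathbb C$.*

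*Proof.* Dropping $P_i$, $\varsigma$ and the last row leaves a triangular operator $\mathcal T$. In $L^2_\gamma$ we have

$$\operatorname{Re}\langle-L_D\psi,\psi\rangle\ge(c_*\gamma-D\gamma^2)\|\psi\|^2,$$

and likewise for $L_1$. So $\mathcal T^{-1}$ is uniformly bounded in $L^2_\gamma$, and by the equations also from $L^2_\gamma$ to $H^1_\gamma$. Multiplication by $2UV$ is compact from $H^1_\gamma$ to $L^2_\gamma$. Hence $\mathcal M$ is eventually Fredholm of index zero.

If the lemma fails, there are unit vectors whose images tend to zero. Along a subsequence the parameters converge and the vectors converge weakly. The limit solves (3.4), so it vanishes. Then $\varsigma\to0$ and $P_i\varphi\to0$ strongly. Thus $\mathcal T(\varphi,\psi)\to0$, and $(\varphi,\psi)\to0$ in $H^1_\gamma$, a contradiction. ∎

### 4.2 Front of the spike

We first solve the traveling wave equations with two cut-offs:

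$$v''+cv'+\varpi u\chi^2-\delta v=0,\qquad Du''+cu'-u\chi^2+F(1-u)=0.\tag{4.1}$$

Here $\chi=\min(\max(v,0),2)$. With $\ell=\kappa^{-1}\ln\delta^{-1}$, we take $\varpi=1$ for $x\ge-\ell$ and $\varpi=\min\big(1,\delta^{2/3}/(|u|\chi)\big)$ for $x<-\ell$.

Write $v=V+\varphi$, $u=U+\psi$ and $c=c_*+\varsigma$. Then

$$u\chi^2=UV^2+2UV\varphi+\chi^2\psi+\mathcal N,\qquad|\mathcal N|\le\mathrm{const}\cdot U\varphi^2.$$

Equations (4.1), with $\varphi(0)=0$, become

$$\mathcal M(\varphi,\psi,\varsigma)=\big(\varsigma\varphi'+\varpi\mathcal N-(1-\varpi)UV^2-\delta v,\ \ \varsigma\psi'-\mathcal N+F(1-u),\ \ 0\big).\tag{4.2}$$

In this operator $\lambda_1=\lambda_2=0$, $\vartheta_0=1$, $(W_1,W_2)=(V',U')$, $(P_2,Q_2)=(2UV,\chi^2)$ and $(P_1,Q_1)=\varpi(P_2,Q_2)$.

Take a point of the closed ball of radius $K\delta$ in the real space $(H^1_\gamma)^2\times\mathbb R$. Evaluate the coefficients and the right-hand side of (4.2) at this point, and solve the resulting linear problem. Lemma 3 applies as $\delta\to0$, with a bound that can be chosen independently of $K$.

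Since $Ue^{-\gamma x}$ is bounded, the right-hand side has norm at most $C_0\delta+C_K\delta^2$, with $C_0$ independent of $K$. So for a suitable $K$ and small $\delta$ the ball is mapped into itself.

Weak convergence in $H^1_\gamma$ implies locally uniform convergence, so this map is weakly continuous on the ball. The Schauder-Tychonoff theorem gives a solution of (4.1) with

$$|c-c_*|+\|v-V\|_{H^1_\gamma}+\|u-U\|_{H^1_\gamma}=O(\delta).\tag{4.3}$$

In particular, $|v-V|+|u-U|=O(\delta^{3/4})$ for $x\ge-\ell$.

Testing (4.1) with $e^{2\gamma x}$ times the negative parts of $u$, $1-u$ and $v$, in this order, gives $0\le u\le1$ and $v\ge0$. The strong maximum principle gives $v>0$.

### 4.3 Back of the spike

We must show that the cut-offs never act and that $v\to0$ as $x\to-\infty$. Let $x\le-\ell$. Put $\hat h=-v'/v$ and $w=\varpi u\chi^2/v$, so that $0\le w\le\delta^{2/3}$ and

$$-\hat h'=\hat h(c-\hat h)+\delta-w.\tag{4.4}$$

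If $\hat h<-2\delta/c$ at some point, then $\hat h$ blows up at a finite distance to the left, contradicting $v>0$. If $\hat h>4\delta^{2/3}/c$ at some point, then $\hat h\ge c/2$ far to the left, contradicting (4.3). Hence $\hat h=O(\delta^{2/3})$.

Next we reduce the equation for $u$ to first order. Put $Q=\chi^2+F$. For $D>0$, let $\hat g\ge0$ be a bounded solution of $D\hat g'+(c+D\hat g)\hat g=Q$. It is obtained as a limit of solutions with zero data at points tending to $-\infty$. Then $j=\hat gu-u'$ satisfies $Dj'+(c+D\hat g)j=F$. Since $j=O(e^{-\gamma x})$,

$$(\hat g,j)(x)=\frac1D\int_{-\infty}^x\exp\Big(-\int_{x'}^x\big(c/D+\hat g\big)\Big)\,(Q(x'),F)\,dx'.$$

We have $|Q'/Q|\le2|\hat h|=o(1)$. This gives first $c\hat g\le(1+o(1))Q$, and then

$$cj=m_1F,\qquad c\hat g=m_2Q,\qquad m_i=1+o(1)+O(Q).$$

The functions $m_i$ are also bounded above and below by positive constants. For $D=0$ the same relations hold with $m_i=1$.

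Introduce

$$p=\delta^{-1/2}u,\qquad y=\delta^{-1/2}ve^{-\hat h/c},\qquad T=-\delta x/c.$$

As long as the cut-offs do not act, (4.4) and $u'=\hat gu-j$ give

$$\dot p\le m_1a-(1+o(1))m_2py^2,\qquad\dot y=y\big[(1+o(1))py-1+o(1)\big].\tag{4.5}$$

Choose an admissible $a_2>a_1$ and write its orbit as $p=p_2(y)$. On this orbit $(py^2)^{\textstyle\cdot}\ge y^2(a_2-py^2)-2py^2$. It follows that

$$\liminf_{y\to\infty}y^2p_2(y)\ge a_2,\tag{4.6}$$

since otherwise $py^2$ would become negative in backward time. We now follow (4.5) from $x=-\ell$ in four steps.

1. Initially $y=\delta^{-1/2}(1+o(1))$ and $py=O(\delta^{-1/4})$. Fix $C_1$ so large that $py^2\ge C_1$ implies $\dot p\le-\mathrm{const}\cdot py^2$. Then $py^2\le C_1$ is reached within a time $O(\delta\ln\delta^{-1})$. During this time $y$ changes by a factor $1+o(1)$.

2. Fix a large $y_1\ge4C_1$. While $y\ge y_1$, the bound $py^2\le C_1$ persists and $\dot y\le-y/2$. The passage from $2y_1$ to $y_1$ takes a time of at least $1/2$, and $m_i=1+o(1)$ during it. So at $y=y_1$ we have $py^2\le a_1+C_1e^{-y_1^2/2}+o(1)$. By (4.6), $p<p_2(y_1)$ if $y_1$ was chosen large enough.

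3. Fix $y_0\le1/(8a_2)$ with $y_0p_2(y_0)<1/2$. On the curve $p=p_2(y)$, $y_0\le y\le y_1$, we have $(p-p_2(y))^{\textstyle\cdot}\le a_1-a_2+o(1)<0$. So the solution stays below the curve, where $\dot y$ is uniformly negative. It reaches $y=y_0$ with $py<1/2$.

4. For $y\le y_0$ and $py=1/2$ we have $(py)^{\textstyle\cdot}\le\frac18-\frac14+o(1)<0$. So $py\le1/2$ from then on, and $y\to0$ exponentially.

In all four steps $uv=O(\delta^{3/4})$ and $v\le1+o(1)$, so neither cut-off ever acts. The function $1-u$ is a bounded solution of $(F-D\partial^2-c\partial)(1-u)=uv^2$, and therefore decays exponentially as well. This proves part 1 of the Theorem. It also shows that $uv\to UV$ uniformly on $\mathbb R$.

### 4.4 Range of existence

Let $a<4/(3\sqrt3)$ and put $z=py$ in (2.3). Then $\dot z=ay-zy^2-z(1-z)$. At $z=2/3$ this is at most $\frac38a^2-\frac29<0$, and at $z=0$ it is positive. So the strip $0\le z\le2/3$ is forward invariant.

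In the strip $\dot y\le-y/3$ and $\dot z\le ay-z/3$, so $y$ and $z$ tend to $0$. The orbits starting at $(p,y)=(0,n)$ are ordered graphs over $y$. Their limit as $n\to\infty$ shows that $a$ is admissible.

## 5. Stability of traveling spike autosolitons

Linearize (2.2) about the AS in the moving frame, with growth rate $\lambda$ and transverse wave number $k$. With $\lambda_1=\lambda+k^2$ and $\lambda_2=\lambda+Dk^2$, we obtain

$$\begin{aligned}(\lambda_1+\delta-\partial^2-c\partial)\varphi-2uv\varphi-v^2\psi&=\varsigma_0v',\\(\lambda_2+F-D\partial^2-c\partial)\psi+2uv\varphi+v^2\psi&=\varsigma_0u'.\end{aligned}\tag{5.1}$$

Eigenfunctions correspond to $\varsigma_0=0$. We allow $\varsigma_0\ne0$ only for $\lambda=k=0$, to detect a Jordan chain.

Since $v$ decays at both ends, the $L^2$ spectrum in $\operatorname{Re}\lambda>-\min(\delta,F)$ consists of isolated eigenvalues of finite multiplicity.

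### 5.1 Case $k=0$ or $D\le1$: spectral stability

Suppose that $\operatorname{Re}\lambda\ge0$. Then $|\lambda_2|\le|\lambda_1|$, so (3.3) holds. If $\lambda_1=0$ we take $\vartheta_0=1$.

At $+\infty$, the decaying modes of the limiting system have rates at least $c$ and $c/D$. The functions $v'$ and $u'$ solve the homogeneous system with $\lambda=k=0$. Hence every $L^2$ solution of (5.1) lies in $H^1_\gamma$.

In $L^2_\gamma$, the second equation bounds $\|\psi\|$ by a fixed multiple of $\|\varphi\|$ for an eigenfunction. The resolvent of $\partial^2+c\partial$ tends to zero as $|\lambda_1|\to\infty$ in the right half-plane. So the first equation bounds $|\lambda_1|$, uniformly in $\delta$.

For small $\delta$, (4.1) and (4.3) give $v'(0)\ne0$. Subtract $z(v',u')$ from $(\varphi,\psi)$, where $z=\varphi(0)/v'(0)$. Together with $\varsigma=\varsigma_0-z\lambda_1$, the difference is annihilated by an operator $\mathcal M$ with

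$$P_i=2uv,\qquad Q_i=v^2,\qquad(W_1,W_2)=(v',u'),$$

plus terms of norm $O(\delta)$ from $H^1_\gamma$ to $L^2_\gamma$.

By Sec. 4, Lemma 3 applies. So for small $\delta$ we have $(\varphi,\psi)=z(v',u')$ and $\varsigma_0=z\lambda_1$. A nontrivial solution therefore requires $\lambda=k=0$ and $\varsigma_0=0$, and it is a translation. This proves part 3 of the Theorem. For $k=0$ and every $D$, it shows that the simple eigenvalue $0$ is the only spectrum in $\operatorname{Re}\lambda\ge0$.

### 5.2 Case $k=0$: nonlinear stability

For fixed parameters, the resolvent argument above, carried out in $L^2$, bounds the eigenvalues in $\operatorname{Re}\lambda\ge-\frac12\min(\delta,F)$. There are thus finitely many of them. The spectrum consists of the simple eigenvalue $0$ and a part lying in $\operatorname{Re}\lambda\le-\lambda_*$ for some $\lambda_*>0$.

For an exponentially localized pulse of a reaction-diffusion system with smooth kinetics, this spectral property implies exponential stability with asymptotic phase in $H^1$. See [9] for $D>0$, and [10] for systems with a non-diffusing component, which covers $D=0$. This proves part 2.

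## 6. Discussion

The scalings, the reduction to (3.1) and (2.3), and the conjecture that these ASs are stable are due to Muratov and Osipov [1,2]. They computed $c_*=0.86$ for $D=0$ and $c_*\simeq1.22D^{-1/2}$ for large $D$. Lemma 1 gives, for $D\ge2$,

$$(D+1)^{-1/2}\le c_*\le\left(\tfrac{16}{25}D+\tfrac45\right)^{-1/2}.$$

The upper bound behaves like $1.25D^{-1/2}$, close to their value. The unbounded orbits of (2.3) were studied by Brechmann and Rendall [11].

The closest existence result known to us is that of Carter and Doelman [6]. They used blow-up methods to construct traveling stripes in the Klausmeier model, whose profile equations have the form of ours with $D=0$. We therefore do not regard existence at $D=0$ as new in itself. Manukian [5] obtained Gray-Scott fronts and pulses by geometric singular perturbation theory. The stripe stability analysis of [12] concerns a modified Klausmeier model with a carrying capacity, in which the fronts are scalar and bistable.

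The existence of cubic autocatalytic fronts is well known [13,14]. Appendix A includes a proof because we need the bounds that come with it. Focant and Gallay [7] proved stability for nearly equal diffusion coefficients and a predominantly quadratic reaction. Li and Wu [8] treated algebraically decaying fronts of higher order, also for nearly equal diffusion. Balmforth, Craster and Malham [15] found numerically that fronts of high reaction order can pulsate. Proposition 2 excludes this instability for the cubic reaction at every $D$.

Cubic fronts are found numerically to develop a cellular instability when $D$ exceeds a threshold between 2 and 3 [16]. So some restriction on $D$ is to be expected in part 3 of the Theorem.

Several of our tools are standard. Exponential weights go back to Sattinger [17], integrated perturbations are used in the theory of viscous shocks [18], and the first two terms of $J$ express the one-dimensional Bochner identity. The new ingredients are the system (3.7) and the inequality (3.9).

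## 7. Conclusion

For every fixed $D\ge0$, the Gray-Scott model has a nonlinearly stable traveling spike AS whenever $C\alpha^{1/2}\le A\le a_1\alpha^{-1/2}$, for any $a_1$ below the threshold of the oscillatory tail. For $D\le1$ the planar AS is spectrally stable as well.

The constant $C$ is not explicit, and we have not determined its growth as $D\to\infty$. In particular, the Theorem does not describe the disappearance of the AS at the lower end of the range of $A$. The exact threshold of the transverse instability also remains open.

## Appendix A. Proof of Lemma 1

We repeatedly use the following fact: if $z(-\infty)=0$ and $z'+\omega z\ge0$ with $\omega\ge0$, then $z\ge0$.

### A.1 Existence

For $M>0$, follow the branch $U>0$ of the one-dimensional unstable manifold of $(V,U)=(M,0)$ for as long as $h'>0$ and $h<1$. As $x\to-\infty$ we have $h\to0$ and $g,\rho\to\kappa$. On this branch $g>0$. Integrating (3.1) gives $U+DU'=M-Vf$, so $U\le M$.

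For $D>0$,

$$g''+(d+2g)g'=-2dhV^2=-2h(g'+dg+g^2).\tag{A.1}$$

Hence $g'<0$. In this appendix put $p=h'/h=\rho f$. For $z=g'+mgh$, Eq. (A.1) gives

$$z'+[d+2g+(2-m)h]z=gh\,[(2m-2)g+m(2-m)h+mp-(2-m)d].\tag{A.2}$$

Taking $m=2$ gives $g'\ge-2gh$. For $D=0$ this holds with equality.

By (3.2),

$$p'=(p+f)(g-h-p)+hp.\tag{A.3}$$

So $z=p-g+h$ satisfies $z'+(p+f)z=2h'-g'>0$. Therefore $p\ge g-h$.

The branch can stop in two ways.

- *$h$ reaches $1$.* There $h'=X>0$, so this alternative is open in $M$. It occurs if $\kappa>6$. Indeed, while $g\ge2$ we have $h'\ge gh/2$, and so $g\ge\kappa-4h>2$.
- *$h'$ reaches $0$ with $h<1$.* There $h''=(g-h)X\le0$. Equality would give $h'''=g'X<0$, contradicting $h'>0$ just before. So this alternative is also open.

If the branch never stops, then $V\to0$ and $X\to0$, and (3.2) forces $h\to1$. If $M<1/2$, then $X<1/4$ keeps $h$ below $1/2$, so the second alternative occurs. By connectedness, the branch never stops for some $M$.

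This branch is the front, and $U\to M$, $g\to0$ along it. Since $Vf=\int_x^\infty UV^2\sim UV^2/2$, we also have $\rho\to1$ at $+\infty$.

### A.2 Bounds valid for all $D$

Let $E=\exp\int_0^x(1+\rho)b$, which tends to $0$ at both ends. For a constant $\rho_0$, (3.2) gives

$$[(\rho-\rho_0)E]'=(1+\rho)E\,\Psi,\qquad\Psi=g+(2\rho_0-1)h-\rho_0.\tag{A.4}$$

Thus $\rho>\rho_0$ whenever $\Psi$ can change sign only once, from positive to negative. For $\rho_0=1/2$ the function $\Psi$ is strictly decreasing. This proves (a).

Since $p\ge f/2$, the right-hand side of (A.2) is nonnegative for $m=1$, $d\le1/2$, and for $m=4/3$, $d\le1$. So $g'\ge-mgh$ in all three ranges of $D$.

Now let $\rho_0=(1+m)/2$ and suppose that $\rho>\rho_0$ somewhere. By (A.4) there is a point where both $\rho>\rho_0$ and $\Psi>0$. The first inequality persists as long as the second does. At a subsequent first zero of $\Psi$ we would have $g=\rho_0-mh\le\rho_0f$, and hence

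$$\Psi'\ge mh(\rho f-g)>0,$$

which is impossible. So $(\rho-\rho_0)E$ stays positive and increasing, although it tends to $0$. This contradiction gives $\rho\le\rho_0$, and then $g\le\kappa=\rho(-\infty)\le\rho_0$. This proves (b).

### A.3 Case $D\ge2$

*The bound on $q$.* The function $z=q-g+\frac23h$ tends to $d>0$ at $-\infty$. Since $q'=q(d+g-2h-q)$,

$$z'=d(q+g)+g^2-q^2-2hq+\tfrac23hp.$$

At a zero of $z$, the bound $p\ge g-h$ gives $z'\ge\frac29h^2>0$. Hence $z>0$.

*The bound $\rho>2/3$.* By (b), $p\le f$ and $g'\ge-gh$. Equation (A.3) then gives $(p-g)'\le-(p+f+h)(p-g)$, so $p\le g$ as well. For $z=3g'+h'$ we find

$$z'+(d+2g+2h)z=h\,\big[d(p-6g)+(3g+3h-1)p+(g-h)f-6g^2\big].$$

Suppose that $g\ge1/3$. For $h<3/4$, the bound $p\le g$ shows that the bracket is at most

$$-3g^2+2gh-hf\le h^2/3-hf<0.$$

For $h\ge3/4$, the bound $p\le f$ shows that it is at most $(4g+1)/4-6g^2<0$.

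So $g+h/3-2/3$ decreases strictly while $g\ge1/3$, and it is negative afterwards. By (A.4), $\rho>2/3$. Consequently $V^2f^{-3}$ increases, and

$$qg=dV^2\ge dM^2f^3\ge\kappa^2f^3.$$

*The bound on $\kappa$.* Suppose that $\kappa<4/5$ and take $\rho_0=4/5$, so that $\Psi<0$ near $-\infty$. As long as $\Psi<0$, we have $\rho<4/5$ and $V^2f^{-5/2}$ decreases. Hence $dV^2\le(\frac{16}{25}+\frac45d)f^{5/2}$.

At a first zero of $\Psi$ we have $g=(1+3f)/5$, and so

$$\Psi'<\frac d5\left(4f^{5/2}-1-3f\right)+\frac1{25}\left[16f^{5/2}+12hf-(1+3f)^2\right].$$

The first term is nonpositive. Since $16f^{5/2}\le8f^2+8f^3$, the square bracket is at most $-h(1-5f+8f^2)<0$. So $\Psi$ never vanishes and $\rho<4/5$ everywhere, contradicting $\rho\to1$. This proves (c).

## Appendix B. Analysis of Eq. (3.8)

By Lemma 1(a), the coefficient $\frac{2\rho}{1+\rho}-\frac23$ of $|N|^2$ in (3.8) is positive. We show that $\Phi\ge0$ while leaving a positive part of this term unused. This gives (3.9).

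### B.1 Case $D<2$

Here $\beta=2/3$, so $S=gh+\frac23(1+g)\nu+\frac49\nu^2$. Lemma 1(b) gives $X\le5/8$. Completing the square in $s$,

$$2H^2|s|^2+2H\operatorname{Re}\bar s(B-\vartheta\sigma)\ge-\tfrac12|B-\vartheta\sigma|^2\ge-\frac{|\sigma|^2}X-\frac{|B|^2}{2-X}.$$

If $X\le1/2$, the last term is covered by $\frac23|B|^2$. If $X>1/2$, then $\rho>1$, so the coefficient of $|N|^2$ exceeds $1/3$. In that case the uncovered part is at most

$$\tfrac2{33}|N-r|^2\le\tfrac13|N|^2+\tfrac2{27}|r|^2.$$

This settles $D=0$.

For $D>0$, put $\tilde\Gamma=\Gamma-\frac29g$. By (3.5) it suffices to show that

$$\tfrac43g\,(h^2+2h\nu+2\nu^2+d\nu)\le S\,(2\nu+\tilde\Gamma).$$

Comparing powers of $\nu$, this follows from

$$\tilde\Gamma\ge\tfrac43h,\qquad(1+g)\tilde\Gamma\ge g(h+2d),\qquad\tilde\Gamma\ge3(g-1).\tag{B.1}$$

By (3.2) and Lemma 1(b), $q\ge d+g-mh$, and so

$$\tilde\Gamma\ge2d-1+\tfrac79g+(3-m)h.$$

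This gives the first and third inequalities of (B.1). Use $m=4/3$, $g\le7/6$ when $1/2<d\le1$, and $m=2$, $g\le3/2$ when $d>1$.

For the second inequality,

$$(1+g)\tilde\Gamma-g(h+2d)\ge2d-1+h+\tfrac19g(7g-2).$$

This is positive if $g\ge2/7$, and it is always at least $h-1/63$. Since $g'\ge-2gh$ and $\rho>1/2$, the function $gf^{-4}$ increases, so $g\ge f^4/2$. Thus $g<2/7$ implies $h>1/10$, and (B.1) holds.

### B.2 Case $D\ge2$

Here $H=h+\nu$ and $S=gh+\nu(g+f)$. Lemma 1 gives $g\le1$ and

$$\tfrac32hf\le X\le2hf=\tfrac12(1-b^2).$$

For any $\zeta\in\mathbb C$,

$$\frac{|\sigma-bN-Xs|^2}X\ge-2\operatorname{Re}\bar\zeta(\sigma-bB-br-Xs)-X|\zeta|^2.$$

Insert this in (3.8), set the $|N|^2$ term aside, and minimize over $\sigma$ and $B$. What remains is

$$\begin{aligned}\Phi_0={}&2\operatorname{Re}\bar\zeta(br+Zs)-\Lambda|\zeta|^2+\left[S+H^2\left(\tfrac12-X|\vartheta|^2\right)\right]|s|^2\\&+\frac{2\nu+d+\frac43h-\Theta}{3g}|r|^2-\frac43\operatorname{Re}\big((\mu+h)s\bar r\big),\end{aligned}$$

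where

$$Z=X-H\left(\bar\vartheta X+\tfrac32b\right),\qquad\Lambda=2X+\tfrac32b^2,\qquad\Theta=1-\tfrac53h-q.$$

We must choose $\zeta$ so that $\Phi_0\ge0$. Put $\Omega=\sqrt{\nu(2\nu+d)}$. By (3.5), $|\mu|\le\Omega$, and clearly $\nu\le\Omega/\sqrt2$. We will use

$$\tfrac43g\nu|s|^2+\frac{2\nu+d}{3g}|r|^2\ge\tfrac43|\mu||s||r|,\tag{B.2}$$

$$gh|s|^2+\frac{4h}{9g}|r|^2\ge\tfrac43h|s||r|.\tag{B.3}$$

**(i) $\Theta\le0$.** Take $\zeta=0$. The coefficient of $|s|^2$ is at least $gh+\nu(g+f+hb^2)$, and

$$f+hb^2=1-4h^2f\ge\tfrac{11}{27}>\tfrac13g.$$

So (B.2) and (B.3) give $\Phi_0\ge0$.

In the remaining cases $\Theta>0$. Then $h<3/5$, and Lemma 1(c) gives $g\le q+\frac23h<f$.

**(ii) $\Theta>0$ and $h\le1/3$.** Take $\zeta=\omega r$ with $\omega=2/(15f)\le1/5$. Write

$$Z=Z_0-\nu\left(\bar\vartheta X+\tfrac32b\right),\qquad Z_0=X-\tfrac32bh-h\bar\vartheta X.$$

First consider the terms containing $\mu$, $\nu$ and $d$. We have $(X+\frac32b)/f\le5-2f-\frac3{2f}\le5-2\sqrt3$, so $2\omega(X+\frac32b)<0.41$. Since $g+f\ge2g$, these terms add up to at least

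$$\left(2\sqrt{2/3}-\tfrac43-0.41/\sqrt2\right)\Omega|s||r|\ge0.$$

Next, $Z_0$ lies in a disc whose diameter is a real interval. Its left end is $fX-\frac32bh\ge\frac32h^3\ge0$, and its right end is at most $2h$. Hence $|\frac23h-\omega Z_0|\le\frac23h$, and (B.3) covers the remaining cross term.

We are left with $(\tau g-\Theta)|r|^2/(3g)$, where $\tau=3\omega(2b-\Lambda\omega)$. For $1/3\le b\le1$ we have $\Lambda\le1+b^2/2\le\frac53f$, and therefore $\tau\ge\frac2{5f}(\frac{16}9-4h)$. By Lemma 1(c),

$$(q+\tau g)^2\ge4\tau qg\ge f^2\left(\tfrac{16}9-4h\right)=\left(1-\tfrac53h\right)^2+\tfrac19(1-3h)(7-17h+12h^2).$$

The last term is nonnegative. So $\tau g\ge\Theta$, as required.

**(iii) $\Theta>0$ and $1/3\le h<3/5$.** Take $\zeta=s/6$ and use $\operatorname{Re}Z\ge X-H(X+\frac32b)$. Since $2f^2-3f+\frac32>0$, we have $X+\frac32b\le2f$. So the coefficient of $\nu|s|^2$ is at least $g+f/3\ge\frac43g$, and (B.2) applies. It follows that

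$$\Phi_0\ge(gh+R)|s|^2-\left(2h-\tfrac13\right)\operatorname{Re}(s\bar r)+\frac{q+3h-1}{3g}|r|^2,\tag{B.4}$$

where

$$R=h^2\left(\tfrac12-X\right)+X\left(\tfrac13f-\tfrac1{18}\right)-\tfrac12bh-\tfrac1{24}b^2.$$

Put $\xi=h-1/3\ge0$. In this range $1/3\le X\le1/2$ and $b^2\le1/9$. The quantity $R+b^2/24$ is affine in $X$. It equals $\frac76\xi^2+\frac16\xi+\frac1{54}$ at $X=1/3$, and $\xi^2+\frac1{36}$ at $X=1/2$. Hence $R\ge\xi^2+\frac1{72}$. Since $g\le2/3$,

$$gh+R\ge g\left(\tfrac{17}{48}+\xi+\tfrac32\xi^2\right).$$

We also have $q\ge\frac58-h$. Otherwise Lemma 1(c) would give

$$\tfrac{16}{25}f^3\le q\left(q+\tfrac23h\right)<\tfrac{37}{72}\left(\tfrac58-h\right).$$

This contradicts the tangent line bound $f^3\ge\frac{243}{256}(f-\frac38)=\frac{243}{256}(\frac58-h)$. Thus $q+3h-1\ge\frac7{24}+2\xi$.

The form (B.4) is therefore nonnegative provided that

$$\left(\tfrac7{24}+2\xi\right)\left(\tfrac{17}{48}+\xi+\tfrac32\xi^2\right)-3\left(\xi+\tfrac16\right)^2=\tfrac{23}{1152}-\tfrac9{16}\xi^2+3\xi^3$$

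is nonnegative. Its minimum over $\xi\ge0$ is $\frac{23}{1152}-\frac3{1024}>0$, attained at $\xi=1/8$. This completes the proof of (3.9).
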